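# Degenerate perturbation theory for the Floquet–Hilbert space with uniform error bounds and optimal lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static effective Hamiltonians of periodically driven lattice systems whose unperturbed energy scales are comparable to the driving frequency $\omega$. Extended degenerate perturbation theory (EDPT) treats such systems on and off resonance, but it has no error bound and can fail when coupled levels straddle a boundary of the Floquet zone. We replace the zone by a partition of the levels derived from a rational approximation to the frequency ratios. At order $n$, the resulting block-diagonal Hamiltonian reproduces every quasienergy with an error per site $O(g^{n+1}/\omega^n)$, where $g$ is the local strength of a few-body perturbation. The constant is explicit and independent of the system size and the frequency ratios. No nonresonance condition is needed. Optimal truncation gives an error $e^{-cs}$, where $s$ is an explicit arithmetic function that is at least $(\omega/g)^{1/(d+1)}$ for $d$ energy scales. For every choice of the ratios, we prove that the corresponding lifetime is optimal: up to a constant in the exponent for exponentially decaying interactions, and up to a logarithm for three-site interactions. We also treat the Bose–Hubbard model without an occupation cutoff.

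## I. Introduction

Periodic driving is used to control tunneling, to engineer topological bands, and to stabilize time crystals [1,2]. These applications rely on a static Hamiltonian $\hat W$ that describes the stroboscopic dynamics for a long time. It is usually found by block-diagonalizing the quasienergy operator $\hat Q=\hat H(t)-i\partial_t$ in the Floquet–Hilbert space [3,4] (we set $\hbar=1$). When $\omega$ far exceeds all local energy scales, the error can be made exponentially small, up to logarithms, under conditions independent of the system size [5].

Here we are interested in systems with further large scales,

$$\hat H(t)=\mathbf U\cdot\hat{\mathbf N}+\hat V(t),\qquad \hat V(t+T)=\hat V(t),\qquad T=2\pi/\omega .\tag{1}$$

The operators $\hat N_1,\dots,\hat N_d$ commute and have integer spectra, and $\hat V$ has local strength $g\ll\omega$. The ratios $\boldsymbol\theta=\mathbf U/\omega$ are arbitrary. Driven Hubbard models are the standard examples with $d=1$. A process that changes $\hat{\mathbf N}$ by $\mathbf k$ and the photon number by $m$ has the energy denominator

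$$E_{\mathbf km}=\mathbf k\cdot\mathbf U+m\omega ,\tag{2}$$

which can be arbitrarily small.

Near a given resonance, one can use degenerate perturbation theory (DPT) [6] or a rotating frame [7]. Braver and Anisimovas [8] proposed EDPT, which treats an entire Floquet zone as degenerate and can therefore be used at any $\boldsymbol\theta$. They carried it to third order and found numerically that it is more accurate than DPT for eight bosons. They also pointed out that small denominators reappear at the zone boundaries, and left open an exact criterion of applicability.

Rigorous results cover two separate situations. The first is a single large scale or a fixed resonance [2,5,9]. The second requires a Diophantine condition, $|E_{\mathbf km}|\ge a\omega|\mathbf k|_1^{-\tau}$ for $\mathbf k\neq0$, which for $\tau>d$ holds for almost every $\boldsymbol\theta$ with some $a>0$. It leads to lifetimes $\exp[c(\omega/g)^\beta]$:

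- De Roeck and Verreet [10] obtained any $\beta<1/(\tau+d+1)$, with a time-dependent effective Hamiltonian.
- Gallone and Langella [11] obtained a static one for analytic drives, with $\beta=1/[2(\tau+d+2)]$.
- The theory of Else, Ho, and Dumitrescu [12] for smooth quasiperiodic drives, applied in the interaction picture, gives $\beta$ approaching $1/(d+1)$ from below.

All three bounds degenerate near every resonance. For finitely differentiable quasiperiodic drives, polynomial lifetimes have been proved and shown to be nearly optimal [13].

Our aim is a single static theory with an error bound that is uniform in $\boldsymbol\theta$, and a determination of its lifetime at each $\boldsymbol\theta$. We call the construction rational DPT (RDPT). It attains $\beta=1/(d+1)$ for all $\boldsymbol\theta$ and all piecewise continuous drives. The use of rational approximations follows Lochak's approach to classical perturbation theory [14]. Optimal stability times for classical near-linear systems, and the role of lattice duality in such problems, were studied in Refs. [15]. Our local norms are adapted from Ref. [5].

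## II. Degenerate perturbation theory in a rational frame

Consider $L$ sites with finite-dimensional Hilbert spaces, and fix integers $r,\kappa\ge1$. We say that an operator has *order* $j$ if it is given as a sum $\hat A(t)=\sum_{S,\mathbf k}\hat A_{S\mathbf k}(t)$ of bounded, piecewise continuous, $T$-periodic terms, where $\hat A_{S\mathbf k}$ acts on a nonempty set of sites $S$ and

$$[\hat{\mathbf N},\hat A_{S\mathbf k}]=\mathbf k\hat A_{S\mathbf k},\qquad |S|\le jr,\qquad |\mathbf k|_1\le j\kappa .$$

Its local norm is

$$\|\hat A\|_{\rm loc}=\max_i\sum_{S\ni i}\sum_{\mathbf k}\sup_t\|\hat A_{S\mathbf k}(t)\| ,\tag{3}$$

so that $\|\hat A(t)\|\le L\|\hat A\|_{\rm loc}$. Fourier components are defined by $\sum_S\hat A_{S\mathbf k}(t)=\sum_m\hat A_{\mathbf km}e^{im\omega t}$.

We assume that $\hat V=\sum_{j\ge1}\hat V^{(j)}$, with $\hat V^{(j)}$ Hermitian and of order $j$, and that

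$$\sum_{j\ge1}\zeta^{1-j}\|\hat V^{(j)}\|_{\rm loc}\le g,\qquad 0\le\zeta\le\tfrac14 .\tag{4}$$

The value $\zeta=0$ stands for a few-body perturbation, $\hat V=\hat V^{(1)}$. Positive $\zeta$ admits terms that decay exponentially with the number of sites involved. A periodically modulated $\mathbf U(t)$ is also allowed. Its oscillating part is removed by a periodic gauge transformation, which multiplies each $\hat V_{S\mathbf k}$ by a phase and leaves $g$ unchanged.

### A. Construction of the effective Hamiltonian

Fix the order $n$ of the expansion. Choose an integer $q\ge1$ and $\mathbf p\in\mathbb Z^d$ such that

$$\eta\equiv|q\boldsymbol\theta-\mathbf p|_\infty\le\frac1{2n\kappa}.\tag{5}$$

By Dirichlet's theorem, this is always possible with $q\le(2n\kappa)^d$. For $d=1$, one can take the last continued-fraction convergent of $\theta$ whose denominator does not exceed $2n\kappa$.

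We call $(\mathbf k,m)$ *resonant* if $\mathbf k\cdot\mathbf p+mq=0$. The resonant and nonresonant parts of an operator carry the subscripts D and X. Since

$$qE_{\mathbf km}/\omega=(\mathbf k\cdot\mathbf p+mq)+\mathbf k\cdot(q\boldsymbol\theta-\mathbf p),$$

every process of order at most $n$ satisfies

$$|E_{\mathbf km}|\le\frac{\omega}{2q}\ \ \text{(resonant)},\qquad |E_{\mathbf km}|\ge\frac{\omega}{2q}\ \ \text{(nonresonant)}.\tag{6}$$

We eliminate the nonresonant processes by a van Vleck transformation [4] with the anti-Hermitian generator $\hat G=\sum_{j=1}^n\hat G^{(j)}$. Put $\hat Q_0=\mathbf U\cdot\hat{\mathbf N}-i\partial_t$, $\hat B=[\hat Q_0,\hat G]$, and $\mathcal G\hat A=[\hat A,\hat G]$. Then

$$e^{-\hat G}\hat Qe^{\hat G}=\hat Q_0+\hat B+\hat F,\qquad \hat F=\sum_{a\ge0}\frac{\mathcal G^a\hat V}{a!}+\sum_{a\ge1}\frac{\mathcal G^a\hat B}{(a+1)!}.\tag{7}$$

Orders add under commutation, so the part $\hat F^{(j)}$ of order $j$ involves only generators of lower order. For $j\le n$ we can therefore set

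$$\hat G^{(j)}(t)=-\sum_{(\mathbf k,m)\ \rm nonres.}\frac{\hat F^{(j)}_{\mathbf km}}{E_{\mathbf km}}e^{im\omega t},\tag{8}$$

which gives $\hat B^{(j)}=-\hat F^{(j)}_{\rm X}$. We are left with

$$e^{-\hat G}\hat Qe^{\hat G}=\hat Q_0+\hat Z(t)+\hat R(t),\qquad \hat Z=\sum_{j\le n}\hat F_{\rm D}^{(j)},\qquad \hat R=\sum_{j>n}\hat F^{(j)}.\tag{9}$$

Now let $\boldsymbol\nu=\omega\mathbf p/q$. Resonant components obey $m\omega=-\mathbf k\cdot\boldsymbol\nu$, so that $\hat Z(t)=e^{-i\boldsymbol\nu\cdot\hat{\mathbf N}t}\hat Z(0)e^{i\boldsymbol\nu\cdot\hat{\mathbf N}t}$. Without $\hat R$, the propagator is therefore $e^{-i\boldsymbol\nu\cdot\hat{\mathbf N}t}e^{-i\hat Kt}$, where

$$\hat K=(\mathbf U-\boldsymbol\nu)\cdot\hat{\mathbf N}+\hat Z(0).\tag{10}$$

The operator $\hat K$ conserves $\mathbf p\cdot\hat{\mathbf N}$ modulo $q$. At $t=T$, the two exponentials thus combine into $e^{-i\hat WT}$ with

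$$\hat W=\mathbf U\cdot\hat{\mathbf N}-\omega\left\lfloor\frac{\mathbf p\cdot\hat{\mathbf N}}q\right\rfloor+\sum_{j=1}^n\hat W^{(j)},\qquad \hat W^{(j)}=\hat F^{(j)}_{\rm D}(0).\tag{11}$$

This is the RDPT Hamiltonian. For $\zeta=0$, its first terms, evaluated at $t=0$, are

$$\hat W^{(1)}=\hat V_{\rm D},\qquad \hat W^{(2)}=\tfrac12[\hat V_{\rm X},\hat G^{(1)}]_{\rm D},$$

$$\hat W^{(3)}=\tfrac12[\hat V_{\rm X},\hat G^{(2)}]_{\rm D}+\tfrac1{12}[[\hat V_{\rm X},\hat G^{(1)}],\hat G^{(1)}]_{\rm D}.$$

### B. Relation to DPT and EDPT

At $\boldsymbol\theta=\mathbf p/q$, Eq. (11) is DPT applied to every degenerate subspace. Away from resonance, the fraction is selected by the order of the expansion through Eq. (5), and the detuning $\mathbf U-\boldsymbol\nu$ is kept exactly in the denominators. Treating the detuning as a perturbation would replace $g$ by a quantity that does not vanish with $\hat V$.

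EDPT subtracts from each unperturbed energy the multiple of $\omega$ that brings it into a fixed zone. Whether a local process is retained or eliminated then depends on the total energy of the system. In Eq. (11), the reduced energies may leave the zone, and the decision depends only on $(\mathbf k,m)$. The expansion consequently consists of commutators of local terms, which is what allows bounds proportional to $L$.

### C. Error bound

Let $\hat P(t)$ be the exact propagator and $\hat Y=e^{\hat G(0)}$. The following statement is proved in Appendix A.

**Theorem 1.** *Assume Eqs. (4) and (5), and*

$$\lambda\equiv\max(2\zeta,\;16\,rnq\,gT)\le\tfrac12 .\tag{12}$$

*Then $\|\hat W^{(j)}\|_{\rm loc}\le2g\lambda^{j-1}$ and, for all $t\in T\mathbb N$,*

$$\|\hat P(t)-\hat Ye^{-i\hat Wt}\hat Y^\dagger\|\le2Lg\lambda^n\,t .\tag{13}$$

*The eigenvalues of $\hat W$ can be matched one-to-one with the exact quasienergies, modulo $\omega$, with errors $|\delta\varepsilon|\le2Lg\lambda^n$.*

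For a few-body perturbation, Dirichlet's bound on $q$ gives

$$\frac{|\delta\varepsilon|}L\le2g\left[16\,r(2\kappa)^d\,n^{d+1}gT\right]^n\qquad\text{for every }\mathbf U,\tag{14}$$

whenever the bracket is at most $1/2$. The nominal accuracy of $n$th-order perturbation theory thus holds on resonance, off resonance, and throughout the crossover. If $(\mathbf p,q)$ is changed during a scan of $\mathbf U$, the computed quasienergies jump by at most the sum of the two error bounds.

To optimize the order, put $\chi=g/\omega<1$ and define

$$s=\max_{q\ge1,\ \mathbf p\in\mathbb Z^d}\ \frac1{\max(q\chi,\ |q\boldsymbol\theta-\mathbf p|_\infty)} .\tag{15}$$

Take the maximizing $(\mathbf p,q)$ and $n=\lfloor s/s_0\rfloor$, where $s_0=\max(2\kappa,64\pi r)$. For $s\ge s_0$, conditions (5) and (12) hold, and

$$|\delta\varepsilon|/L\le4g\,2^{-s/s_0}.\tag{16}$$

The number $1/s$ is the length, in the maximum norm, of the shortest nonzero vector of the lattice

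$$\mathcal L=\{(q\chi,\ q\boldsymbol\theta-\mathbf p):q\in\mathbb Z,\ \mathbf p\in\mathbb Z^d\},$$

whose determinant is $\chi$. Minkowski's theorem gives the first of the inequalities

$$(\omega/g)^{1/(d+1)}\le s\le\omega/g ,\tag{17}$$

and the second is immediate.

Within the resonance window $|\mathbf U-\omega\mathbf p/q|_\infty\le g$, one has $s\ge\omega/(qg)$. For most $\boldsymbol\theta$, however, $s$ is close to its lower limit. Indeed, $s\ge s'$ requires some $q\le1/(\chi s')$ for which $q\boldsymbol\theta$ lies within $1/s'$ of an integer point. Such $\boldsymbol\theta$ fill at most a fraction $2^d/(\chi s'^{\,d+1})$ of the unit cube.

### D. Lifetime of the effective description

We next show that $s$ gives the true scale of the exponent. In a frame rotating with an arbitrary $\boldsymbol\nu\in\mathbb R^d$, the time-averaged Hamiltonian is

$$\hat K_{\boldsymbol\nu}=(\mathbf U-\boldsymbol\nu)\cdot\hat{\mathbf N}+\sum_{\mathbf k\cdot\boldsymbol\nu+m\omega=0}\hat V_{\mathbf km}.\tag{18}$$

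This is the leading term of a static expansion in that frame. We measure its drift by

$$\Delta_{\boldsymbol\nu}(t)=\frac{\|\hat P^\dagger(t)\hat K_{\boldsymbol\nu}\hat P(t)-\hat K_{\boldsymbol\nu}\|}{gL},\qquad t\in T\mathbb N .$$

**Theorem 2.** *Fix $d$, $r\ge3$, $\kappa$, and $\zeta$, and let $\gamma=1/[30(d+1)^{3/2}]$. There are constants $c,C,\chi_0>0$, depending only on these parameters, such that the following holds for every $\mathbf U$ and every $g/\omega<\chi_0$.*

*(a) For every system obeying Eq. (4), there is a frame $\boldsymbol\nu$ in which $\Delta_{\boldsymbol\nu}(t)\le\gamma$ whenever $gt\le e^{cs}$.*

*(b) There are arbitrarily large spin-1/2 systems obeying Eq. (4) such that, for every frame $\boldsymbol\nu$, one has $\Delta_{\boldsymbol\nu}(t)>\gamma$ at some time with*

$$gt\le e^{Cs}\quad(\zeta>0),\qquad gt\le e^{Cs\ln(\omega/g)}\quad(\zeta=0).$$

The proof is given in Appendix B. For exponentially decaying interactions, the logarithm of the worst-case lifetime is therefore comparable to $s$ at every $\mathbf U$. For $d=1$, it has peaks of order $\omega/(qg)$ at the resonances with $q\lesssim\sqrt{\omega/g}$, above a floor of order $\sqrt{\omega/g}$. The uniform exponent $1/(d+1)$ cannot be increased, even for three-site interactions in one dimension.

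## III. Applications

### A. Driven Bose–Hubbard model

After the usual gauge transformation, the model studied in Ref. [8] has the form (1) with

$$\hat N=\tfrac12\sum_i\hat n_i(\hat n_i-1),\qquad \hat V(t)=-J\sum_{\langle ii'\rangle}e^{i\varphi_{ii'}(t)}\hat a_i^\dagger\hat a_{i'} .$$

We allow any periodic phases $\varphi_{ii'}=-\varphi_{i'i}$ and any lattice with coordination number at most $z$.

Let $\hat V_M$ be the hopping restricted, on each bond, to $\hat n_i+\hat n_{i'}\le M$. A hop changes $\hat N$ by $k=n_i-n_{i'}+1$, which then takes at most $2M-1$ values. Each component has norm at most $J(M+1)/2$, and at most $2z$ directed bonds touch a site. Hence $\hat V_M$ obeys Eq. (4) with

$$r=2,\qquad\kappa=M,\qquad g=3zM^2J,\qquad\zeta=0 ,$$

and Eq. (14) becomes

$$|\delta\varepsilon|/L\le6zM^2J\,(192\,z\,n^2M^3JT)^n .\tag{19}$$

The bound is independent of $U$ and of the amplitude and shape of the drive. For $N_b$ bosons, the choice $M=N_b$ involves no truncation. Third-order RDPT therefore has an error $O(J^4/\omega^3)$ along the whole $U$ axis.

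The untruncated model can also be treated at large $L$, with $N_b/L\le\bar n$. Let $\|\hat A\|_2^2=\mathrm{Tr}\,\hat A^\dagger\hat A/\mathrm{Tr}\,\hat 1$ in the $N_b$-particle space. For $L\ge2$ and $w\le N_b$, the fraction of Fock states with $n_i\ge w$ is

$$\prod_{l=0}^{w-1}\frac{N_b-l}{N_b+L-1-l}\le\left(\frac{2\bar n}{2\bar n+1}\right)^w .$$

The hopping on a bond conserves $n_i+n_{i'}$ and has norm $J(n_i+n_{i'})$ at each value of this sum. If the sum exceeds $M$, one of the two occupations exceeds $M/2$. Summing over bonds gives $\|\hat V-\hat V_M\|_2\le CLJe^{-cM}$, with constants depending only on $z$ and $\bar n$.

Construct $\hat W$ from $\hat V_M$, with $M=\lfloor(\omega/J)^{1/5}\rfloor$ and $n=\lfloor c'M\rfloor$. For small enough $c'$, the bracket in Eq. (19) is at most $1/2$. Duhamel's formula and the unitary invariance of $\|\cdot\|_2$ then give, for small $J/\omega$ and all $U$ and $L$,

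$$\|\hat P(t)-\hat Ye^{-i\hat Wt}\hat Y^\dagger\|_2\le CLJt\,e^{-c(\omega/J)^{1/5}},\qquad t\in T\mathbb N .\tag{20}$$

Here $\hat P$ is the propagator of the full model. This bounds the root-mean-square error over initial Fock states. We do not claim that the exponent $1/5$ is optimal.

### B. Study case 1: Spins driven near resonance

A solvable example shows that the terms of EDPT obey no bound proportional to $L$. Take $L$ spins with

$$\hat H(t)=(\omega+\delta)\hat N+J(\hat S^+e^{-i\omega t}+\hat S^-e^{i\omega t}),$$

where $\hat N$ counts the up spins, $\hat S^\pm=\sum_i\hat\sigma_i^\pm$, and $0<\delta\le\omega/(2n)$.

The unperturbed energies are $N\delta$ modulo $\omega$. Wherever the zone is placed, for large $L$ a boundary separates the levels $N$ and $N+1$ for some $N=L/2+O(\omega/\delta)$. No boundary then separates $N-1$ from $N$. In the sector with this $N$, the second-order EDPT term [8] equals $-J^2\hat S^-\hat S^+/\delta$, so

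$$\|\hat W^{(2)}_{\rm EDPT}\|\ge\frac{J^2}{\delta}(N+1)(L-N)\simeq\frac{J^2L^2}{4\delta}.$$

However small $J$ is, this correction exceeds the entire perturbation at large $L$. In RDPT we may take $p=q=1$. Then $\hat G=0$, and $\hat W=\delta\hat N+J(\hat S^++\hat S^-)$ is exact.

### C. Study case 2: Kicked Ising chain

Consider $\hat P(T)=e^{-iJ\sum_i\hat\sigma^x_i\hat\sigma^x_{i+1}}e^{-i\sum_i\mathbf h\cdot\hat{\boldsymbol\sigma}_i}$ with $|\mathbf h|\ll1$. It is generated by a piecewise constant Hamiltonian of the form (1), where $\hat N$ counts domain walls and $U$ is modulated. Each field term splits into three-site components with $k=0,\pm2$, so that $r=3$, $\kappa=2$, and $gT=O(|\mathbf h|)$.

Equations (16) and (17) give a static Hamiltonian with an error per site of order $\exp(-c|\mathbf h|^{-1/2})$ for every $J$. De Roeck and Verreet [10] proved exponents below $1/3$ for almost every $J$, and noted that the resummation of Ref. [16] predicts $1/2$.

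### D. Computational cost

The terms of $\hat W$ involve the same kinds of sums over intermediate states as those of DPT and EDPT. In addition, $\hat W$ splits into at most $q$ blocks labeled by $\mathbf p\cdot\hat{\mathbf N}\bmod q$, which can be diagonalized separately. For eight bosons on eight sites and $p/q=2/3$, the block containing the Mott state is the DPT subspace of Ref. [8]. Its dimension is 2017, whereas the EDPT matrix has dimension 6435.

## IV. Conclusion

We have replaced the Floquet zone of EDPT by a rational frame matched to the order of the expansion. This removes the small denominators at the zone boundary and gives an explicit applicability criterion, Eq. (12), at all orders and all frequency ratios. Under optimal truncation, both the error and the worst-case lifetime are governed by the single quantity $s$ of Eq. (15).

The results have two limitations. First, the constants are conservative. Condition (12) is not met at the values $\omega/J=20$ and $30$ used in Ref. [8], and we make no claim about which method is numerically more accurate for those small systems. Second, the optimality statement concerns the worst-case system and frames generated by $\hat{\mathbf N}$. A particular model may have a longer lifetime or additional conserved quantities.

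## Appendix A: Proof of the error bound

All norms in the first three steps are local norms, and $f_j=\|\hat F^{(j)}\|$.

*Generator.* Taking a Fourier component does not increase the norm. Thus $\|\hat F_{\rm D}^{(j)}\|\le f_j$ and $\|\hat B^{(j)}\|\le2f_j$.

Equation (8) convolves each $\hat F^{(j)}_{S\mathbf k}$ with the scalar kernel $-\sum'_me^{im\omega t}/E_{\mathbf km}$, where the prime excludes a resonant $m$. By the Cauchy–Schwarz inequality and Parseval's identity, the mean modulus of this kernel is at most $(\sum'_mE_{\mathbf km}^{-2})^{1/2}$.

If no $m$ is resonant, Eq. (6) gives $|\sin\pi\mathbf k\cdot\boldsymbol\theta|\ge1/q$, and the sum equals $\pi^2/(\omega\sin\pi\mathbf k\cdot\boldsymbol\theta)^2\le(\pi q/\omega)^2$. If one $m$ is resonant, Eq. (6) bounds the sum by $2\omega^{-2}\sum_{l\ge1}(l-\frac12)^{-2}=(\pi/\omega)^2$. In both cases,

$$\|\hat G^{(j)}\|\le\tfrac12qTf_j .\tag{A1}$$

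Since $\hat B$ is bounded, $\hat G(t)$ is Lipschitz continuous, which justifies the differentiation in Eq. (7).

*Commutators.* Terms with disjoint supports commute. In a nonzero commutator containing a given site, that site belongs to one factor, and the other factor must overlap this one. For operators of orders $j$ and $j'$, this gives

$$\|[\hat A,\hat A']\|\le2r(j+j')\|\hat A\|\,\|\hat A'\| .\tag{A2}$$

All generators have order at most $n$. Therefore

$$\|[\cdots[\hat A,\hat G^{(j_1)}],\dots,\hat G^{(j_a)}]\|\le\|\hat A\|\prod_{b=1}^a2r(j+bn)\|\hat G^{(j_b)}\| .\tag{A3}$$

For $\hat A=\hat V^{(j)}$, we use $\prod_b(j+bn)\le n^a(j+a)!/j!$. For $\hat A=\hat B^{(j)}$, we have $j\le n$ and use $\prod_b(j+bn)\le n^a(a+1)!$.

*Induction.* Let $\Sigma_l=\sum_{j\le l}f_j\lambda^{1-j}$, with $\Sigma_0=0$, and suppose that $\Sigma_{l-1}\le2g$. By Eqs. (A1) and (12),

$$y\equiv2rn\sum_{j\le\min(l-1,n)}\|\hat G^{(j)}\|\lambda^{-j}\le\frac{2rnqgT}\lambda\le\frac18 .$$

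Only these generators, and the corresponding $\hat B^{(j)}$, enter $\hat F^{(1)},\dots,\hat F^{(l)}$. Insert Eq. (A3) into Eq. (7) and use $\sum_a\binom{j+a}ay^a=(1-y)^{-j-1}$. This gives

$$\Sigma_l\le\sum_j\frac{\|\hat V^{(j)}\|\lambda^{1-j}}{(1-y)^{j+1}}+\frac{2y\,\Sigma_{l-1}}{1-y}\le\frac{64}{49}g+\frac47g<2g ,\tag{A4}$$

where we used $\lambda(1-y)\ge\zeta$ and Eq. (4). Hence

$$\sum_{j\ge1}f_j\lambda^{1-j}\le2g .\tag{A5}$$

The same majorant shows that the series (7) converges absolutely, so it may be sorted by order. We obtain the stated bound on $\hat W^{(j)}$, together with

$$\|\hat Z\|\le2g,\qquad\|\hat G\|\le qgT,\qquad\|\hat R\|\le2g\lambda^n .\tag{A6}$$

*Propagator and quasienergies.* The operator norm of $\hat R(t)$ is at most $2Lg\lambda^n$. Duhamel's formula applied to Eq. (9) gives Eq. (13).

Next, replace $\hat R$ by $\mu\hat R$ with $0\le\mu\le1$. The one-period propagator is unitary and analytic in $\mu$, so its eigenvalues and eigenvectors can be chosen analytic [17]. The derivative of each quasienergy is the period average of $\hat R(t)$ in the corresponding Floquet state. Integrating over $\mu$ gives the matching and completes the proof of Theorem 1. ∎

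*Diophantine ratios.* Under the Diophantine condition of Sec. I, one may instead declare only $(\mathbf 0,0)$ resonant. Equation (A1) then holds with $q$ replaced by $\max[1,(n\kappa)^\tau/2a]$, and the subsequent estimates are unchanged. The static Hamiltonian $\mathbf U\cdot\hat{\mathbf N}+\hat Z$ now commutes with every $\hat N_i$. Choosing $n$ proportional to $(\omega/g)^{1/(\tau+1)}$ gives the error exponent $\beta=1/(\tau+1)$. For periodic drives, the exponents of Refs. [10,11] are thus improved while all their conservation laws are retained.

## Appendix B: Proof of the lifetime bounds

Constants implied by $O(\cdot)$ depend only on $d,r,\kappa,\zeta$. By Eq. (17), $s\to\infty$ uniformly in $\mathbf U$ as $\chi\to0$.

### 1. Conservation of the energy

Take the maximizer in Eq. (15), $\boldsymbol\nu=\omega\mathbf p/q$, and $n=\lfloor\sigma s\rfloor$, where $\sigma\le1/s_0$ is a small constant. Then $n\eta\le\sigma$ and $nqgT\le2\pi\sigma$.

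We first compare $\hat K_{\boldsymbol\nu}$ with $\hat I=\hat Y\hat K\hat Y^\dagger$. Repeat the estimate (A4) with the weight $\lambda$ replaced by 1, so that $y=O(\sigma)$, and omit the terms with $a=0$. This gives $\sum_j\|\hat F^{(j)}-\hat V^{(j)}\|_{\rm loc}=O(\sigma g)$. Also, $\sum_{j>n}\|\hat V^{(j)}\|_{\rm loc}\le4^{-n}g$. Since $|\mathbf U-\boldsymbol\nu|_\infty=\eta\omega/q$, Eqs. (A2) and (A6) give

$$\|\hat I-\hat K\|\le\|[\hat K,\hat G(0)]\|\le L\left(\frac{n\kappa\eta\omega}q+8rng\right)qgT=O(\sigma gL).$$

Together these estimates show that $\|\hat I-\hat K_{\boldsymbol\nu}\|=O(\sigma+4^{-n})\,gL$.

In the transformed rotating frame, the Hamiltonian is $\hat K+\hat R'(t)$, where the terms of $\hat R'$ differ from those of $\hat R$ only by phases. By Eqs. (A2) and (A5),

$$\|[\hat K,\hat R'(t)]\|\le L\sum_{j>n}f_j\,(j\kappa\omega+8jrg)=O(Lg\omega\,n2^{-n}).$$

At stroboscopic times, the frame rotation commutes with $\hat K$. Moreover, $\omega\le gs^{d+1}$ by Eq. (17). For $gt\le2^{n/2}$, it follows that

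$$\Delta_{\boldsymbol\nu}(t)=O(\sigma+4^{-n}+s^{d+2}2^{-n/2}).$$

Choosing first $\sigma$ and then $\chi_0$ small enough proves part (a).

### 2. Choice of the resonances

We need $d+1$ processes that no frame can make nearly static at the same time. The lattice dual to $\mathcal L$ consists of the vectors

$$\mathbf w=(E_{\mathbf km}/g,\ -\mathbf k),\qquad(\mathbf k,m)\in\mathbb Z^{d+1}.$$

We use Banaszczyk's transference theorem [18]: in dimension $d+1$, the Euclidean covering radius of the dual lattice, multiplied by the length of the shortest nonzero vector of the lattice, is at most $(d+1)/2$. Every point of $\mathbb R^{d+1}$ therefore lies within $(d+1)s/2$ of some $\mathbf w$.

Put $\rho=(d+1)^{3/2}s$. For each coordinate vector $\mathbf e_a$, choose $\mathbf w_a$ with $|\mathbf w_a-\rho\mathbf e_a|_2\le\rho/(2\sqrt{d+1})$. Then $|\mathbf w_a|_2\le3\rho/2$. With $\ell=\lceil6\sqrt d\,\rho\rceil$, this implies

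$$|\mathbf k_a|_1\le\ell,\qquad|E_{\mathbf k_am_a}|\le g\ell/4 .\tag{B1}$$

Given any $\boldsymbol\nu$, define $\mathbf v=(1,(\mathbf U-\boldsymbol\nu)/g)$, and select $a$ such that $|v_a|=|\mathbf v|_\infty\ge1$. Then

$$|\mathbf k_a\cdot\boldsymbol\nu+m_a\omega|=g\,|\mathbf w_a\cdot\mathbf v|\ge\tfrac12g\rho\,|\mathbf v|_\infty .\tag{B2}$$

### 3. Spin chains realizing the resonances

The system consists of $d+1$ uncoupled chains of $\ell$ spins, one for each $a$, or of any number of copies of this set. It does not depend on $\boldsymbol\nu$. We describe one chain and drop the index $a$.

Let $\hat n_i=\hat\sigma_i^+\hat\sigma_i^-$ and $\hat{\mathbf N}=\sum_i\mathbf c_i\hat n_i$. Each $\mathbf c_i$ is zero or plus or minus a coordinate vector, and $\sum_i\mathbf c_i=\mathbf k$. Include in $\hat V$ the field $h\sum_i\hat n_i$, with $h=-E_{\mathbf km}/\ell$. By Eq. (B1), such charges exist and $|h|\le g/4$.

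Denote by $|j\rangle$ the state in which exactly the first $j$ spins are up. The field places $|0\rangle$ and $|\ell\rangle$ exactly on an $m$-photon resonance. We now couple these two states.

*Case $\zeta>0$.* Add the term $\Omega(e^{im\omega t}\hat\sigma_1^+\cdots\hat\sigma_\ell^++{\rm H.c.})$, of order $\ell$, with $\Omega=g\zeta^{\ell-1}/4$. Equation (4) holds, and the two states perform exact Rabi oscillations with coupling $\Omega$.

*Case $\zeta=0$.* Put $m_0=0$ and $m_\ell=m$. For $0<j<\ell$, choose integers $m_j$ such that

$$D_j\equiv\sum_{i\le j}(\mathbf c_i\cdot\mathbf U+h)+m_j\omega\in[\omega,2\omega).$$

With $b=g/12$, add

$$b\sum_{i=1}^\ell e^{i(m_i-m_{i-1})\omega t}\,\hat n_{i-1}\hat\sigma_i^+(1-\hat n_{i+1})+{\rm H.c.},$$

where $\hat n_0=1$ and $\hat n_{\ell+1}=0$. The span of the states $|j\rangle$ is invariant. In the periodic basis $e^{im_j\omega t}|j\rangle$, the Hamiltonian becomes a static tridiagonal matrix $\mathsf H$ with off-diagonal entries $b$. Its interior block $\mathsf A$, with indices $1,\dots,\ell-1$, has diagonal entries $D_j$ and satisfies $\mathsf A\ge\omega/2$.

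Finally, add the end fields

$$b^2(\mathsf A^{-1})_{11}(1-\hat n_1)+b^2(\mathsf A^{-1})_{\ell-1,\ell-1}\,\hat n_\ell .$$

These supply the two end diagonal entries of $\mathsf H$ and leave $\mathsf A$ unchanged. The total local norm is at most $g/4+6b+2b^2/\omega\le g$.

Define $|\phi_0\rangle=|0\rangle-b\mathsf A^{-1}|1\rangle$ and $|\phi_\ell\rangle=|\ell\rangle-b\mathsf A^{-1}|\ell-1\rangle$. They differ from $|0\rangle$ and $|\ell\rangle$ by $O(\chi)$. Direct multiplication gives

$$\mathsf H|\phi_0\rangle=\Omega|\ell\rangle,\qquad\mathsf H|\phi_\ell\rangle=\Omega|0\rangle,\qquad\Omega=-b^2(\mathsf A^{-1})_{1,\ell-1}.$$

Cramer's rule, Hadamard's inequality, and $\mathsf A\ge\omega/2$ yield

$$b\left(\frac b{2\omega}\right)^{\ell-1}\le|\Omega|=\frac{b^\ell}{\det\mathsf A}\le\frac{2b^2}\omega .$$

The vector $\cos(\Omega t)|\phi_0\rangle-i\sin(\Omega t)|\phi_\ell\rangle$ solves the Schrödinger equation up to a residual of norm $O(\chi|\Omega|)$. By Duhamel's formula, it stays within $O(\chi)$ of the evolution of $|0\rangle$ for $|\Omega|t\le\pi$.

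### 4. Drift of the energy

In both cases, $|\Omega|T=O(\chi)$. At the stroboscopic time $t_a$ nearest to $\pi/(2|\Omega|)$, the state $|0\rangle$ has therefore become $|\ell\rangle$, up to a phase and an error $O(\chi)$. Since $\ell=O(s)$, this time obeys the bounds stated in part (b).

Given $\boldsymbol\nu$, select $a$ as in Eq. (B2). Start the chains of type $a$ in $|0\rangle$. Start all other chains in the maximally mixed state, which is stationary.

On the span of the states $|j\rangle$, the operator $\hat K_{\boldsymbol\nu}$ of one chain is diagonal, with entries $\sum_{i\le j}[\mathbf c_i\cdot(\mathbf U-\boldsymbol\nu)+h]$, up to a matrix of norm $O(g)$. Its norm there is $O(g\ell|\mathbf v|_\infty)$. At time $t_a$, its expectation value has changed by

$$-(\mathbf k_a\cdot\boldsymbol\nu+m_a\omega)+O(g)+O(\chi g\ell|\mathbf v|_\infty).$$

By Eq. (B2), the modulus of this change is at least $g\rho/4$ when $\chi$ is small. Each set of chains has $(d+1)\ell\le7\sqrt d\,(d+1)\rho$ sites. Hence

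$$\Delta_{\boldsymbol\nu}(t_a)\ge\frac1{28\sqrt d\,(d+1)}>\gamma ,$$

which proves part (b). ∎
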